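\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cut}[1]{\lVert#1\rVert_{\square}}
\newcommand{\tD}{\widetilde{D}}

\title[One-sided linear forms conditions]{A relative Szemer\'edi theorem from\\ one-sided linear forms conditions}
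\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative Szemer\'edi theorem of Conlon, Fox, and Zhao assumes an asymptotic formula for every subsystem of a system of $k2^{k-1}$ linear forms. Zhao showed that it holds with the same constant as Szemer\'edi's theorem. We obtain this constant from one-sided hypotheses, in two ways.

First, the linear forms condition can be replaced by $k$ inequalities, which are strictly weaker. Second, suppose that the average of the majorant over $m$ forms is at most $\exp(o(m^{k/(k-1)}))$, which allows a much larger loss than that of an upper bound sieve. Then transference needs only two plainly necessary conditions: the majorant has small discrepancy, and it has at least the expected number of $k$-term progressions. A deficit in this number is simply subtracted from Szemer\'edi's constant. Both the growth rate and the dependence on the deficit are best possible.
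\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT08} found arbitrarily long arithmetic progressions (APs) in the primes by showing that Szemer\'edi's theorem \cite{Sze75} remains true relative to a sparse weight $\nu$, provided that $\nu$ is sufficiently pseudorandom. They imposed a linear forms condition and a correlation condition. Conlon, Fox, and Zhao \cite{CFZ} removed the second and reduced the first to one system of $k2^{k-1}$ forms: the average of $\nu$ over this system, and over each of its subsystems, must be $1+o(1)$. Zhao \cite{Zhao} proved that under this hypothesis the density of $k$-term APs obeys the same lower bound as in the dense setting.

Later work has given quantitative versions \cite{RW,TW} and has adapted the system of forms to narrow progressions \cite{ShaoN}. These arguments still use asymptotic formulas for large systems of forms. For $k=3$ there is also Green's Fourier-analytic method \cite{Gre05}, which needs only Fourier uniformity and one upper bound, a restriction estimate. Gowers and Green asked whether Gowers uniformity of $\nu$ is enough by itself (see \cite[Sec.~7]{CFZ}). Shao \cite{ShaoG} recently answered the counting form of this question in the negative. For graphs, a similar counterexample is due to Sah, Sawhney, Tidor, and Zhao \cite{SSTZ}. All normalized subgraph counts in their example are bounded, so it also refutes conjectures of Bollob\'as and Riordan \cite{BR}.

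In Shao's example, $\nu$ itself has too few progressions. We show that, in the presence of crude upper bounds, nothing else can go wrong (Theorem~\ref{thm:upper}). The reason is that such bounds already give half of a counting lemma: a sparse function can have fewer progressions than its dense model, but never more. Applied to $f$ and $\nu-f$ together, this half yields the other half, up to the deficit of $\nu$.

We also weaken the hypothesis of Zhao's theorem without using any additional forms (Theorem~\ref{thm:oct}). It is enough to assume $k$ inequalities, each comparing the average over one subsystem with a power of a progression count. The number of $k$-term APs in $\nu$ may then be far from its expected value, and a dense subset still receives the same share of them as in Szemer\'edi's theorem.

\medskip

Section~\ref{sec:def} contains the statements, and \S\ref{sec:model} collects what we need about dense models. The counting lemma behind Theorem~\ref{thm:oct} is in \S\ref{sec:count}. The one-sided counting lemma behind Theorem~\ref{thm:upper} occupies \S\ref{sec:grid} and \S\ref{sec:upper}. We deduce both theorems in \S\ref{sec:proof} and show that they are sharp in \S\ref{sec:sharp}.

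\section{Definitions and results}\label{sec:def}

\subsection*{Notation}
We fix $k\ge3$ and let $N\to\infty$ along an arbitrary sequence of integers coprime to $(k-1)!$. All functions and finite sets may depend on $N$, and implied constants may not. Since our statements concern arbitrary sequences of functions, their $o(1)$ terms are automatically uniform. The symbol $\EE$ denotes the average over all free variables, and $\EE_x$ the average over $x$ alone. For $f\colon\ZZ_N\to\RR$ and $1\le j\le k$, put
\[
\Lambda_j(f)=\EE\bigl[f(a)f(a+d)\cdots f(a+(j-1)d)\bigr].
\]

The benchmark for our results is
\[
c_N(k,\delta)=\min\bigl\{\Lambda_k(g) : g\colon \ZZ_N\to[0,1],\ \EE[g]\ge\delta\bigr\}.
\]

\begin{theorem}[Szemer\'edi's theorem; see {\cite[Prop.~2.3]{GT08}}]\label{thm:sz}
For each $0<\delta\le1$ there is $c(k,\delta)>0$ with $c_N(k,\delta)\ge c(k,\delta)-o(1)$.
\end{theorem}

For $j\in[k]$ let $\psi_j(x)=\sum_{i=1}^k(i-j)x_i$. This form does not involve $x_j$, and for uniform $x\in\ZZ_N^k$ the tuple $(\psi_1(x),\dots,\psi_k(x))$ is a uniformly random $k$-term AP. Now take $t$ copies $x_i^{(1)},\dots,x_i^{(t)}$ of each variable, write $x^{(\omega)}=(x_i^{(\omega_i)})_i$, and let
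\[
\cL_t=\bigl\{\psi_j(x^{(\omega)}) : j\in[k],\ \omega\in[t]^{[k]\setminus\{j\}}\bigr\}.
\]
This is a system of $kt^{k-1}$ forms. For $H\subseteq\cL_t$ and $\nu\colon\ZZ_N\to\RR_{\ge0}$, set
\[
\tau(H,\nu)=\EE\Bigl[\prod_{L\in H}\nu(L(x))\Bigr].
\]
The \emph{$k$-linear forms condition} of \cite{CFZ,Zhao} is that $\tau(H,\nu)=1+o(1)$ for every $H\subseteq\cL_2$. Under this condition, Zhao \cite[Thm.~2.4]{Zhao} proved that $\Lambda_k(f)\ge c(k,\delta)-o(1)$ whenever $0\le f\le\nu$ and $\EE[f]\ge\delta$.

Let $\cO_j\subseteq\cL_2$ consist of all copies of $\psi_1,\dots,\psi_j$.

\begin{definition}[Octahedron condition]
A function $\nu\colon\ZZ_N\to\RR_{\ge0}$ with $\EE[\nu]=1+o(1)$ satisfies the \emph{octahedron condition} if
\begin{equation}\label{eq:oct}
\tau(\cO_j,\nu)\le(1+o(1))\,\Lambda_j(\nu)^{2^k}\qquad\text{for } j=1,\dots,k.
\end{equation}
\end{definition}

\begin{example}
For $k=3$, the twelve forms of $\cL_2$ correspond to the edges of an octahedron. The condition asks that one average over four forms and one average over eight forms be at most $1+o(1)$, and that the average over all twelve be at most $(1+o(1))\Lambda_3(\nu)^8$.
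\end{example}

\begin{theorem}[Relative Szemer\'edi theorem from $k$ inequalities]\label{thm:oct}
Fix $0<\delta\le1$, and let $\nu$ satisfy the octahedron condition. If $0\le f\le\nu$ and $\EE[f]\ge\delta$, then
\[
\Lambda_k(f)\ge\bigl(c_N(k,\delta)-o(1)\bigr)\Lambda_k(\nu).
\]
\end{theorem}

Under the $k$-linear forms condition, $\tau(\cO_j,\nu)$ and $\Lambda_j(\nu)$ are all $1+o(1)$. So Theorem~\ref{thm:oct} contains Zhao's theorem.

Our second theorem asks for no accurate estimate of $\tau(\cL_2,\nu)$ at all.

\begin{definition}[Upper bound condition]
A function $\nu\colon\ZZ_N\to\RR_{\ge0}$ satisfies the \emph{upper bound condition} if there is a nondecreasing function $B$, with $B(m)/m^{k/(k-1)}\to0$ as $m\to\infty$, such that
\begin{equation}\label{eq:ubc}
\limsup_{N\to\infty}\tau(H,\nu)\le e^{B(|H|)}\qquad\text{for every fixed $t$ and $H\subseteq\cL_t$.}
\end{equation}
\end{definition}

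For comparison, an upper bound sieve for $m$ forms typically loses a factor $e^{O(m\log m)}$. As in \cite{Zhao}, we measure the discrepancy of $\phi\colon\ZZ_N\to\RR$ by the cut norm
\[
\cut{\phi}=\sup\Bigl|\EE\Bigl[\phi(y_1+\dots+y_{k-1})\prod_{i=1}^{k-1}u_i(y_{-i})\Bigr]\Bigr|,
\]
where $y_{-i}$ is $y$ with its $i$th coordinate deleted and the $u_i$ range over $[0,1]$-valued functions. This is at most the Gowers norm $\norm{\phi}_{U^{k-1}}$.

\begin{theorem}[Relative Szemer\'edi theorem from upper bounds]\label{thm:upper}
Fix $0<\delta\le1$. Let $\nu$ satisfy the upper bound condition and $\cut{\nu-1}=o(1)$. Then $\Lambda_k(\nu)\le1+o(1)$, and if $0\le f\le\nu$ and $\EE[f]\ge\delta$, then
\begin{equation}\label{eq:main}
\Lambda_k(f)\ge c_N(k,\delta)-\bigl(1-\Lambda_k(\nu)\bigr)-o(1).
\end{equation}
In particular, if $\Lambda_k(\nu)\ge1-o(1)$, then $\Lambda_k(f)\ge c(k,\delta)-o(1)$.
\end{theorem}

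The proof also gives a characterization. Suppose that $\nu$ has mean $1+o(1)$ and satisfies the upper bound condition. Then every $0\le f\le\nu$ has a $[0,1]$-valued model $g$ with $\cut{f-g}=o(1)$ and $\Lambda_k(f)=\Lambda_k(g)+o(1)$ if and only if $\cut{\nu-1}=o(1)$ and $\Lambda_k(\nu)\ge1-o(1)$.

The last theorem shows that Theorem~\ref{thm:oct} is strictly more general than Zhao's, that \eqref{eq:main} cannot be improved, and that the growth rate allowed in \eqref{eq:ubc} is the right one.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $N$ run through the primes. There are functions $\nu\ge0$ with $\norm{\nu-1}_{U^{k-1}}=o(1)$ of each of the following kinds.
\begin{enumerate}
\item[(a)] For any $\alpha>0$: the octahedron condition holds and $\Lambda_k(\nu)=\alpha+o(1)$.
\item[(b)] For any $0<\delta\le1$ and $0\le\beta\le1$: \eqref{eq:ubc} holds with $B=0$, the deficit $1-\Lambda_k(\nu)$ is $(1-\beta)c_N(k,\delta)+o(1)$, and some $0\le f\le\nu$ with $\EE[f]\ge\delta$ has $\Lambda_k(f)=\beta c_N(k,\delta)+o(1)$.
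\item[(c)] For any $\e>0$: \eqref{eq:ubc} holds with $B(m)=\e m^{k/(k-1)}$ and $\Lambda_k(\nu)=1+o(1)$, but some $0\le f\le\nu$ with $\EE[f]$ bounded away from zero has $\Lambda_k(f)=o(1)$.
\end{enumerate}
\end{theorem}

Our results are qualitative, and we do not estimate the $o(1)$ terms. We also do not know whether the inequalities \eqref{eq:oct} with $1<j<k$ are needed.

\section{Dense model theorem}\label{sec:model}

A \emph{cylinder intersection} in a product $X=X_1\times\dots\times X_r$ of finite sets is an intersection of $r$ cylinders $\{x:x_{-i}\in U_i\}$, one for each $i$. For $\phi\colon X\to\RR$, let $\cut\phi$ be the maximum of $|\EE[\phi1_R]|$ over all cylinder intersections $R$. When $r\le1$ this is $|\EE[\phi]|$. By multilinearity,
\begin{equation}\label{eq:cut}
\Bigl|\EE\Bigl[\phi(x)\prod_{i=1}^r u_i(x_{-i})\Bigr]\Bigr|\le2^r\cut\phi\qquad\text{whenever } |u_i|\le1.
\end{equation}
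We view $\phi\circ\psi_j$, for $\phi\colon\ZZ_N\to\RR$, as a function of $x_{-j}\in\ZZ_N^{k-1}$. The nonzero coefficients of $\psi_j$ are invertible modulo $N$, so $\cut{\phi\circ\psi_j}=\cut\phi$. From now on $\nu_j=\nu\circ\psi_j$.

We use Zhao's cut norm version of the dense model theorem of \cite{GT08,TZ08,Gow10,RTTV}.

\begin{lemma}[{\cite[Lem.~3.3]{Zhao}}]\label{lem:model}
Let $f,\nu\colon\ZZ_N\to\RR$ satisfy $0\le f\le\nu$ and $\cut{\nu-1}=o(1)$. Then there is $g\colon\ZZ_N\to[0,1]$ with $\EE[g]=\min(\EE[f],1)$ and $\cut{f-g}=o(1)$.
\end{lemma}

(The cited lemma assumes $\EE[f]\le1$. If $\EE[f]>1$, then $\EE|\nu-f|=o(1)$ and we take $g=1$.)

We also need the energy increment argument behind the weak regularity lemma \cite{FK,Tao06}. Given $g\colon X\to\RR$, let $\cB_0$ be the trivial partition of $X$, and let $g_n$ be the average of $g$ on the cells of $\cB_n$. Choose a cylinder intersection attaining $\cut{g-g_n}$, and refine $\cB_n$ by its $r$ cylinders to get $\cB_{n+1}$. Then $\cB_n$ has at most $2^{rn}$ cells, each a cylinder intersection, and
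\begin{equation}\label{eq:energy}
\cut{g-g_n}^2\le\norm{g_{n+1}-g_n}_2^2=\norm{g_{n+1}}_2^2-\norm{g_n}_2^2.
\end{equation}
In particular, if $|g|\le1$, then $\cut{g-g_n}\le\e$ for some $n\le\e^{-2}$.

By running this process to its limit, we can factor any function that has a dense model into a uniform part and a structured part.

\begin{lemma}\label{lem:factor}
Fix $0<\rho<C$. Let $f\colon X\to\RR_{\ge0}$ and $g\colon X\to[\rho,C]$ satisfy $\cut{f-g}=o(1)$. After passing to a subsequence, there is $v\colon X\to[\rho,C]$ such that:
\begin{enumerate}
\item[(i)] $\cut{v-g}=o(1)$ and $\cut{f/v-1}=o(1)$;
\item[(ii)] for each $\e>0$ there is a linear combination $v'$ of $O_\e(1)$ indicators of cylinder intersections, with coefficients in $[\rho,C]$, such that $\EE[(f+1)(v-v')^2]\le\e^2+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence on which $\norm{g_n}_2^2$ tends to a limit $E_n$ for each fixed $n$. The $E_n$ increase to a finite limit $E$. Let $n(N)\to\infty$ so slowly that $\norm{g_{n(N)}}_2^2\to E$ and $2^{rn(N)}\cut{f-g}\to0$, and put $v=g_{n(N)}$.

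For fixed $n$ we have $\norm{v-g_n}_2^2=E-E_n+o(1)$. The bounded function $(v-g_n)^2$ is constant on the cells of $\cB_{n(N)}$, so
\[
\EE[(f+1)(v-g_n)^2]=\EE[(g+1)(v-g_n)^2]+o(1)\le(C+1)(E-E_n)+o(1).
\]
This proves (ii), with $v'=g_n$ for a large $n$.

By \eqref{eq:energy}, $\cut{g-v}\le\cut{g-g_n}+\norm{g_n-v}_2\le2\sqrt{E-E_n}+o(1)$ for every $n$. Hence $\cut{g-v}$ and $\cut{f-v}$ are $o(1)$. Finally,
\[
\cut{f/v-1}\le\cut{(f-v)/g_n}+\rho^{-2}\,\EE\bigl[(f+v)|v-g_n|\bigr].
\]
The first term is at most $2^{rn}\rho^{-1}\cut{f-v}=o(1)$. The second is $O(\sqrt{E-E_n})+o(1)$ by Cauchy--Schwarz. Now let $n\to\infty$.
\end{proof}

\section{Counting lemma}\label{sec:count}

We follow the densification argument of \cite[Sec.~6]{CFZ}. There, a weighted box norm of $\nu-1$ is shown to be small by expanding it, and each term of the expansion calls for an asymptotic formula. We use uniform convexity instead. (Convexity inequalities of this type for Gowers norms and their relatives are studied in \cite{Hat}.)

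We first recall weighted box norms, as in \cite[App.~B]{GT10}. Functions on $X_1\times\dots\times X_r$ may also depend on a parameter, which is averaged over but never duplicated. Let $w_1,\dots,w_r\ge0$, where $w_i$ does not depend on $x_i$, and put $W_i=\prod_{\omega\in[2]^{[r]\setminus\{i\}}}w_i(x^{(\omega)})$. Call the weights \emph{balanced} if every subproduct of each $W_i$ has average at most $1+o(1)$. Define
\[
\langle(\phi_\omega)\rangle_w=\EE\Bigl[W_1\cdots W_r\prod_{\omega\in[2]^r}\phi_\omega(x^{(\omega)})\Bigr],\qquad
\norm\phi_w=\langle(\phi,\dots,\phi)\rangle_w^{1/2^r}.
\]
Applying Cauchy--Schwarz once in each coordinate, with weight $W_i$ in coordinate $i$, gives
\begin{equation}\label{eq:gcs}
|\langle(\phi_\omega)\rangle_w|\le\prod_\omega\norm{\phi_\omega}_w.
\end{equation}
If the weights are balanced, $|h_i|\le w_i$, and $h_i$ does not depend on $x_i$, then also
\begin{equation}\label{eq:gvn}
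|\EE[\phi\,h_1\cdots h_r]|\le(1+o(1))\norm\phi_w.
\end{equation}
To see this, duplicate $x_1,\dots,x_r$ in turn by Cauchy--Schwarz. At step $i$, the $2^{i-1}$ copies of $h_i$ are bounded by the corresponding copies of $w_i$. Their product serves as the weight, and the loss is its average.

\begin{lemma}\label{lem:convex}
Let the weights be balanced. Suppose that $\norm\phi_w\le1+o(1)$ and $\EE[\phi\,w_1\cdots w_r]\ge1-o(1)$, and that the same holds for $\phi'$. Then $\norm{\phi-\phi'}_w=o(1)$.
\end{lemma}

\begin{proof}
Let $n=2^r$. When we expand $\norm{\phi+\phi'}_w^n+\norm{\phi-\phi'}_w^n$, the terms with an odd number of copies of $\phi'$ cancel. Each of the remaining $2^n$ terms is at most $1+o(1)$ by \eqref{eq:gcs}. On the other hand, $\norm{\phi+\phi'}_w\ge2-o(1)$ by \eqref{eq:gvn}.
\end{proof}

Let $\nu$ satisfy the octahedron condition. Taking $w_i=1$, $\phi=\nu_1$, and $\phi'=1$, and using \eqref{eq:oct} with $j=1$, we get
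\begin{equation}\label{eq:unif}
\cut{\nu-1}\le\norm{\nu-1}_{U^{k-1}}=o(1).
\end{equation}
Write $\lambda_j=\Lambda_j(\nu)=\EE[\nu_1\cdots\nu_j]>0$ and $\lambda_0=1$, and let $\cO_0=\emptyset$.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $\nu$ satisfy the octahedron condition, and let $0\le j\le k$. For $i\in[k]$, let $f_i,g_i$ be functions of $x_{-i}$ with $|g_i|\le1$ and $\cut{f_i-g_i}=o(1)$. Suppose that $|f_i|\le\nu_i$ for $i\le j$ and $|f_i|\le1$ for $i>j$. Then
\[
\lambda_j^{-1}\,\EE[f_1\cdots f_k]=\EE[g_1\cdots g_k]+o(1).
\]
\end{lemma}

\begin{proof}
We induct on $j$. For $j=0$, replace the $f_i$ by the $g_i$ one at a time, using \eqref{eq:cut}. For $j\ge1$, define the following functions of $x_{-j}$:
\[
D=\EE_{x_j}\prod_{i\ne j}f_i,\qquad \tD=\EE_{x_j}\prod_{i\ne j}g_i,\qquad \Delta=\EE_{x_j}\prod_{i<j}\nu_i.
\]

Fix $a\in\{0,1,2\}$. We work with the $k-1$ variables $x_{-j}$ and a parameter $(z_1,z_2)\in\ZZ_N^2$, whose entries are substituted for $x_j$. Put
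\[
w_i=\prod_{b=1}^a\nu_i(x_{-j},z_b)\quad(i<j),\qquad w_i=1\quad(i>j),\qquad \phi=\lambda_j^{-a}\nu_j,\qquad \phi'=\lambda_{j-1}^{-a}.
\]
A subproduct of $W_i$ is a product of values of $\nu_i$ at distinct vertices of a $(k-1)$-dimensional box. So the weights are balanced, by \eqref{eq:unif} and the unweighted case of \eqref{eq:gcs}.

We check the remaining hypotheses of Lemma~\ref{lem:convex}. For $a=2$,
\[
\norm\phi_w^{2^{k-1}}=\tau(\cO_j,\nu)/\lambda_j^{2^k},\qquad \norm{\phi'}_w^{2^{k-1}}=\tau(\cO_{j-1},\nu)/\lambda_{j-1}^{2^k},
\]
and both are at most $1+o(1)$. For $a=0$ the same bounds follow from \eqref{eq:unif}. Each of the two quantities has the form $\EE[VY^a]$ with $V,Y\ge0$ independent of $a$, so the case $a=1$ follows by Cauchy--Schwarz. Next,
\[
\EE\Bigl[\phi\prod_{i\ne j}w_i\Bigr]=\EE[\nu_j(\Delta/\lambda_j)^a],\qquad
\EE\Bigl[\phi'\prod_{i\ne j}w_i\Bigr]=\EE[(\Delta/\lambda_{j-1})^a].
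\]
Both are $1+o(1)$ for $a=0,1$, and hence at least $1-o(1)$ for $a=2$. Thus $\norm{\phi-\phi'}_w=o(1)$ in all three cases.

Apply \eqref{eq:gvn} to $\phi-\phi'$ with $h_i=\prod_{b\le a}f_i(x_{-j},z_b)\prod_{a<b\le2}g_i(x_{-j},z_b)$. This gives
\[
\EE\bigl[\nu_j(D/\lambda_j)^a\tD^{2-a}\bigr]=\EE\bigl[(D/\lambda_{j-1})^a\tD^{2-a}\bigr]+o(1).
\]
Combining the three values of $a$, we obtain
\begin{equation}\label{eq:densify}
\EE\bigl[\nu_j(D/\lambda_j-\tD)^2\bigr]=\EE\bigl[(D/\lambda_{j-1}-\tD)^2\bigr]+o(1).
\end{equation}

By \eqref{eq:gvn} for $\phi'$ with $a=2$, the function $\Delta/\lambda_{j-1}$, which has mean $1$, has second moment at most $1+o(1)$. So $\norm{\Delta/\lambda_{j-1}-1}_2=o(1)$. Let $D'$ be $D/\lambda_{j-1}$ truncated to $[-1,1]$. As $|D|\le\Delta$, we have $\norm{D/\lambda_{j-1}-D'}_2=o(1)$. The induction hypothesis, with $f_j$ and $g_j$ both replaced by $(D'-\tD)/2$, shows that
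\[
\EE\bigl[(D'-\tD)(D/\lambda_{j-1}-\tD)\bigr]=o(1).
\]
Hence both sides of \eqref{eq:densify} are $o(1)$. By Cauchy--Schwarz and then \eqref{eq:cut},
\[
\EE[f_jD/\lambda_j]=\EE[f_j\tD]+o(1)=\EE[g_j\tD]+o(1).\qedhere
\]
\end{proof}

\section{From the cut norm to grid averages}\label{sec:grid}

For bounded functions, a small cut norm implies a small Gowers norm. Dodos and Kanellopoulos \cite{DK} proved results of this kind for functions with a sufficiently Gowers-uniform majorant. Here we show that upper bounds alone are enough.

Functions on $X_1\times\dots\times X_r$ may again depend on a parameter $\theta$ from a finite set, which we usually suppress. In that case $\cut\phi$ means $\EE_\theta\cut{\phi(\theta,\cdot)}$. The \emph{grid averages} of $\phi$ are
\[
\Gamma_{t_1,\dots,t_r}(\phi)=\EE\Bigl[\prod_{\omega\in[t_1]\times\dots\times[t_r]}\phi(\theta,x^{(\omega)})\Bigr].
\]
Call $\phi$ \emph{tame} if there is a function $b$ with $b(m)/m^2\to0$ such that
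\[
\limsup_{N\to\infty}\Gamma_{t_1,\dots,t_r}(1+|\phi|)\le e^{b(t_1\cdots t_r)}\qquad\text{for all } t_1,\dots,t_r.
\]
If $\nu$ satisfies the upper bound condition, then every function that is $O(\nu_j+1)$ is tame, with $b(m)=B(m)+O(m)$.

\begin{proposition}\label{prop:grid}
If $\phi$ is tame and $\cut\phi=o(1)$, then $\Gamma_{t,\dots,t}(\phi)=o(1)$ for every fixed even $t$.
\end{proposition}

The growth rate enters through the next lemma, which is proved by an exponential moment argument. A bias on pairs is felt $s^2$ times by a sample of $2s$ points, and a tame function is not large enough to account for this.

\begin{lemma}\label{lem:tilt}
Let $F(y,z)\ge1$ satisfy $\limsup_N\Gamma_{2,s}(F)\le e^{b(s)}$ for all $s$, where $b(s)/s^2\to0$. If $|\phi_1|,|\phi_2|\le F$, $|Y|\le1$, and $\cut Y=o(1)$, then
\[
\EE[\phi_1(y,z)\phi_2(y,z')Y(z,z')]=o(1).
\]
All four functions may depend on a common parameter $\theta$.
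\end{lemma}

\begin{proof}
Suppose not. After splitting into positive and negative parts, changing the sign of $Y$ if needed, and passing to a subsequence, we may assume that $\phi_1,\phi_2\ge0$ and that the average exceeds a positive constant. Define functions of $(\theta,y)$ by
\[
p=\EE_{z,z'}[\phi_1(y,z)\phi_2(y,z')],\qquad q=\EE_{z,z'}[\phi_1(y,z)\phi_2(y,z')Y(z,z')].
\]
Then $|q|\le p$ and $\EE[p^2]\le\Gamma_{2,4}(F)=O(1)$. So there is a constant $\gamma>0$ such that $\gamma\le q\le p\le1/\gamma$ for at least a $\gamma$-fraction of the pairs $(\theta,y)$. Put $\kappa=\gamma^2/2$, fix $s$, and consider
\[
S=\EE\Bigl[\prod_{i=1}^s\phi_1(y,z_i)\phi_2(y,z'_i)\cdot\exp\Bigl(\kappa\sum_{i,j=1}^sY(z_i,z'_j)\Bigr)\Bigr].
\]
For fixed $(\theta,y)$ with $p>0$, Jensen's inequality bounds the inner average below by $p^s\exp(\kappa s^2q/p)$. Hence $S\ge\gamma^{s+1}e^{2\kappa^2s^2}$.

The exponential does not involve $y$. By Cauchy--Schwarz and convexity,
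\[
S^2\le\Gamma_{2,2s}(F)\,\EE\Bigl[\prod_{i,j}e^{2\kappa Y(z_i,z'_j)}\Bigr]
\le\Gamma_{2,2s}(F)\,\EE\Bigl[\prod_{i,j}\bigl(\cosh2\kappa+Y(z_i,z'_j)\sinh2\kappa\bigr)\Bigr].
\]
When the last product is expanded, every term containing a factor $Y$ has average $o(1)$, by \eqref{eq:cut}. The remaining term is $(\cosh2\kappa)^{s^2}\le e^{2\kappa^2s^2}$. Therefore $e^{b(2s)}\ge\gamma^{2s+2}e^{2\kappa^2s^2}$, which is false for large $s$.
\end{proof}

For $r\ge2$, write points of $X_1\times\dots\times X_r$ as $(x,z)$ with $z\in X_r$, and let $x_I=(x_i)_{i\in I}$. A \emph{downset} is a family of sets closed under taking subsets.

\begin{lemma}\label{lem:pair}
Let $r\ge2$, let $\phi$ be tame, and let $|\phi_1|,|\phi_2|\le|\phi|$ with $\cut{\phi_1}=o(1)$. Let $\cI$ be a downset of proper subsets of $[r-1]$, and let $|u_I|\le1$ for $I\in\cI$. Then
\begin{equation}\label{eq:pair}
\EE\Bigl[\phi_1(\theta,x,z)\,\phi_2(\theta,x,z')\prod_{I\in\cI}u_I(\theta,x_I,z,z')\Bigr]=o(1).
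\end{equation}
\end{lemma}

\begin{proof}
We induct on $|\cI|$. If $\cI$ is empty, the average is $\EE[m_1m_2]$, where $m_i=\EE_z\phi_i$. Here $\EE|m_1|\le2\cut{\phi_1}=o(1)$ and $\EE[|m_1|m_2^2]=O(1)$, so Cauchy--Schwarz applies.

Otherwise let $I$ be maximal in $\cI$. For each $\theta$, use \eqref{eq:energy} to approximate $u_I$, to within $\e$ in cut norm, by a step function on $O_\e(1)$ cylinder intersections in the variables $(x_I,z,z')$. A cylinder omitting $z'$ can be absorbed into $\phi_1$ without increasing its cut norm, because $I\ne[r-1]$. A cylinder omitting $z$, together with the value of the step function, can be absorbed into $\phi_2$. A cylinder omitting $x_i$ can be absorbed into $u_{I\setminus\{i\}}$. By induction, the step function contributes $o(1)$ for each fixed $\e$, and therefore also when $\e\to0$ slowly enough. Replacing $u_I$ by half of the remainder, we may assume that $\cut{u_I}=o(1)$.

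Every other member of $\cI$ omits some element of $I$. Apply Cauchy--Schwarz once for each $i\in I$, duplicating $x_i$. This removes every $u_J$ with $J\ne I$, and bounds the $2^{|I|}$th power of the absolute value of \eqref{eq:pair} by
\[
\bigl|\EE[\Phi_1(y,z)\Phi_2(y,z')Y(z,z')]\bigr|.
\]
Here $y=x_{[r-1]\setminus I}$, the new parameter is $(\theta,x_I^{(1)},x_I^{(2)})$, and $\Phi_1,\Phi_2,Y$ are the products of $\phi_1,\phi_2,u_I$ over the points $x_I^{(\omega)}$ with $\omega\in[2]^I$. Let $F$ be the corresponding product of $1+|\phi|$. Then $\Gamma_{2,s}(F)\le\Gamma_{2,\dots,2,s}(1+|\phi|)$. Also, by Cauchy--Schwarz and \eqref{eq:cut},
\[
\cut Y^4\le\Gamma_{2,2}(Y)=\Gamma_{2,\dots,2}(u_I)=O(\cut{u_I})=o(1).
\]
Lemma~\ref{lem:tilt} completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
We induct on $r$. Put $Z=\EE_z\prod_{\omega\in[t]^{r-1}}\phi(\theta,x^{(\omega)},z)$, so that $\Gamma_{t,\dots,t}(\phi)=\EE[Z^t]$. Every fixed moment of $|Z|$ is $O(1)$, so by Cauchy--Schwarz it is enough to show that $\EE|Z|=o(1)$. For $r=1$ this is the hypothesis.

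For $r\ge2$, view $\phi^*=\phi(\theta,x,z)\phi(\theta,x,z')$ as a function of $x$ with parameter $(\theta,z,z')$. It is tame, since $\Gamma_{t_1,\dots,t_{r-1}}(1+|\phi^*|)\le\Gamma_{t_1,\dots,t_{r-1},2}(1+|\phi|)$. Choosing an optimal cylinder intersection and sign for each value of the parameter expresses $\cut{\phi^*}$ in the form \eqref{eq:pair}. So $\cut{\phi^*}=o(1)$, and $\EE[Z^2]=\Gamma_{t,\dots,t}(\phi^*)=o(1)$ by induction.
\end{proof}

\section{One-sided counting lemma}\label{sec:upper}

Throughout this section $\nu$ satisfies the upper bound condition. No uniformity of $\nu$ is assumed.

\begin{proposition}[One-sided counting lemma]\label{prop:upper}
For $j\in[k]$, let $f_j,g_j$ be functions of $x_{-j}$ with $0\le f_j\le\nu_j$, $0\le g_j\le1$, and $\cut{f_j-g_j}=o(1)$. Then
\[
\EE[f_1\cdots f_k]\le\EE[g_1\cdots g_k]+o(1).
\]
\end{proposition}

The proof introduces weights on smaller sets of variables. An \emph{admissible system} consists of a nonnegative function $f_I(x_I)$ for each $I\subsetneq[k]$, such that $f_I=O(\nu_j+1)$ if $I=[k]\setminus\{j\}$, and $f_I=O(1)$ if $|I|\le k-2$. We begin with the case where all models are constant.

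\begin{lemma}\label{lem:flat}
If $(f_I)$ is admissible and $\cut{f_I-1}=o(1)$ for all $I$, then $\EE[\prod_If_I]\le1+o(1)$.
\end{lemma}

\begin{proof}
Fix an even $t$. For $0\le j\le k$, take $t$ copies of each of $x_1,\dots,x_j$ and one copy of each other variable, and let
\[
S_j=\EE\Bigl[\prod_I\ \prod_{\omega\in[t]^{I\cap[j]}}f_I(x_I^{(\omega)})\Bigr].
\]
We need to bound $S_0$. In the average defining $S_{j-1}$, let $P_j$ be the product of the factors with $j\notin I$, and let $Z_j$ be the average over $x_j$ of the product of the other factors. Then $S_{j-1}=\EE[P_jZ_j]$ and $S_j=\EE[P_jZ_j^t]$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
S_{j-1}^t\le\EE[P_j]^{t-1}S_j.
\end{equation}

We claim that $\EE[P_j]=1+o(1)$. Put $J=[k]\setminus\{j\}$. The only unbounded factors of $P_j$ are the copies of $f_J$, and we first replace these by $1$, one at a time. Each remaining factor involves a proper subset of $J$, so it can be viewed as a function of $x^{(\omega)}$ for at least two different $\omega\in[t]^J$. The error in one replacement can therefore be written as $\EE[\prod_{\omega\in[t]^J}\phi_\omega(x^{(\omega)})]$, where one $\phi_\omega$ is exactly $f_J-1$ and the others are $O_t(\nu_j+1)$. H\"older's inequality, applied once in each coordinate, bounds this in absolute value by
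\[
\prod_{\omega\in[t]^J}\Gamma_{t,\dots,t}(\phi_\omega)^{1/t^{k-1}},
\]
which is $o(1)$ by Proposition~\ref{prop:grid}. We then replace the bounded factors by $1$ in order of decreasing $|I|$. Each step costs $o(1)$ by \eqref{eq:cut}. This proves the claim.

Iterating \eqref{eq:holder} gives $S_0^{t^k}\le(1+o(1))S_k$. The product defining $S_k$ has only $O(t^{k-1})$ factors. Bounding them as in the definition of admissibility and expanding, we get
\[
\limsup_{N\to\infty}S_0\le\exp\Bigl(\frac{O(t^{k-1})+B(kt^{k-1})}{t^k}\Bigr),
\]
with an implied constant independent of $t$. The right-hand side tends to $1$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We prove a more general statement. Let $\cI$ be a downset of proper subsets of $[k]$, let $(f_I)$ be admissible, and let $0\le g_I=O(1)$ for $I\in\cI$. Assume that
\begin{itemize}
\item $\cut{f_I-1}=o(1)$ if $I\notin\cI$;
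\item $\cut{f_I-g_I}=o(1)$ if $I\in\cI$ and $|I|=k-1$;
\item $f_I=g_I$ if $I\in\cI$ and $|I|\le k-2$.
\end{itemize}
We claim that
\begin{equation}\label{eq:system}
\EE\Bigl[\prod_If_I\Bigr]\le\EE\Bigl[\prod_{I\in\cI}g_I\Bigr]+o(1).
\end{equation}
The proposition is the case where $\cI$ contains all proper subsets and $f_I=1$ for $|I|\le k-2$.

We induct on $|\cI|$. The case of the empty family is Lemma~\ref{lem:flat}. Otherwise let $I$ be maximal in $\cI$, and put
\[
P=\prod_{J\ne I}f_J,\qquad Q=\prod_{J\in\cI\setminus\{I\}}g_J.
\]
Suppose that, along a subsequence, $\EE[f_IP]\ge\EE[g_IQ]+\gamma$ for some constant $\gamma>0$. Fix $\rho>0$ with $\rho Q\le\gamma/2$. Apply Lemma~\ref{lem:factor} to $f_I+\rho$ and $g_I+\rho$ to obtain $v$, and set $F=(f_I+\rho)/v$. Then $\cut{F-1}=o(1)$, and the system stays admissible when $f_I$ is replaced by $F$.

Let $R$ be a cylinder intersection in $\ZZ_N^I$. For each $i\in I$, its $i$th cylinder can be absorbed into $f_{I\setminus\{i\}}=g_{I\setminus\{i\}}$. The induction hypothesis for $\cI\setminus\{I\}$ then gives $\EE[F1_RP]\le\EE[1_RQ]+o(1)$. The function $v'$ of Lemma~\ref{lem:factor}(ii) is a positive combination of boundedly many such indicators, so
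\begin{equation}\label{eq:step}
\EE[Fv'P]\le\EE[v'Q]+o(1).
\end{equation}

Next we replace $v'$ by $v$. This changes the right-hand side by $O(\e)+o(1)$. On the left, Cauchy--Schwarz gives
\[
|\EE[F(v-v')P]|^2\le\EE[F(v-v')^2]\cdot\EE\bigl[F\,(\EE_{x_{[k]\setminus I}}P)^2\bigr].
\]
The first factor is at most $\e^2/\rho+o(1)$. In the second, every $J\ne I$ of size $k-1$ contains an index outside $I$, so the two copies of $f_J$ correspond to distinct forms of $\cL_2$. The second factor is thus $O_\rho(1)$ by \eqref{eq:ubc}. Since $\e$ is arbitrary, \eqref{eq:step} holds with $v$ in place of $v'$.

Finally, $\cut{v-(g_I+\rho)}=o(1)$, and every factor of $Q$ omits a variable indexed by $I$. By \eqref{eq:cut},
\[
\EE[f_IP]\le\EE[FvP]\le\EE[vQ]+o(1)=\EE[(g_I+\rho)Q]+o(1)\le\EE[g_IQ]+\gamma/2+o(1).
\]
This contradiction proves \eqref{eq:system}.
\end{proof}

\section{Proofs of the relative Szemer\'edi theorems}\label{sec:proof}

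\begin{proof}[Proof of Theorem~\ref{thm:oct}]
By \eqref{eq:unif} and Lemma~\ref{lem:model}, there is $g\colon\ZZ_N\to[0,1]$ with $\EE[g]\ge\delta$ and $\cut{f-g}=o(1)$. Apply Lemma~\ref{lem:count} with $j=k$, $f_i=f\circ\psi_i$, and $g_i=g\circ\psi_i$. It gives
\[
\Lambda_k(f)/\Lambda_k(\nu)=\Lambda_k(g)+o(1)\ge c_N(k,\delta)-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Proposition~\ref{prop:upper} with $f_j=\nu_j$ and $g_j=1$ gives $\Lambda_k(\nu)\le1+o(1)$.

Now let $0\le f\le\nu$, and take $g$ from Lemma~\ref{lem:model}. Then $\nu-f$ is within $o(1)$ of $1-g$ in cut norm. Substitute $\nu=f+(\nu-f)$ into $\Lambda_k(\nu)$ and expand. One of the $2^k$ terms is $\Lambda_k(f)$. Apply Proposition~\ref{prop:upper} to each of the others. The corresponding terms for $g$ and $1-g$ add up to $1-\Lambda_k(g)$, so
\[
\Lambda_k(\nu)\le\Lambda_k(f)+1-\Lambda_k(g)+o(1).
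\]
Together with Proposition~\ref{prop:upper} for $\Lambda_k(f)$ itself, this gives
\begin{equation}\label{eq:sandwich}
\Lambda_k(g)-\bigl(1-\Lambda_k(\nu)\bigr)-o(1)\le\Lambda_k(f)\le\Lambda_k(g)+o(1).
\end{equation}
If $\EE[f]\ge\delta$, then $\Lambda_k(g)\ge c_N(k,\delta)$, and \eqref{eq:main} follows.
\end{proof}

In the characterization stated after Theorem~\ref{thm:upper}, sufficiency follows from \eqref{eq:sandwich}. For necessity take $f=\nu$, whose model must satisfy $\EE|g-1|=o(1)$.

\begin{remark}
Progressions with $d=0$ are negligible in both theorems. For Theorem~\ref{thm:upper}, a single term of $\Gamma_{t,\dots,t}(\nu_1)$ shows that $\norm\nu_\infty^{t^{k-1}}=O_t(N^{(k-1)t})$ for every $t$, so $\norm\nu_\infty=N^{o(1)}$. For Theorem~\ref{thm:oct}, a character of $d=-(x_1+\dots+x_k)$ is a product of characters of the $x_i$, which can be absorbed into $\nu_1$ and $\nu_2$. By Lemma~\ref{lem:count}, applied to real and imaginary parts, every nontrivial character of $d$ has average $o(1)$ against the density $\nu_1\cdots\nu_k/\lambda_k$. Averaging over all characters shows that $d=0$ has mass $o(1)$.
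\end{remark}

\section{Sharpness}\label{sec:sharp}

Our examples are products of many small perturbations of the constant function. This idea comes from \cite{SSTZ} and \cite{ShaoG}, which treat triangles and $3$-term APs. We use polynomial phases to handle all $k$, and we localize the perturbation to a given set.

A \emph{simplex} of $H\subseteq\cL_t$ is a subset of $H$ of the form $\{\psi_j(x^{(\omega)}):j\in[k]\}$ with $\omega\in[t]^k$. Let $s(H)$ be the number of simplices. For $A\subseteq\ZZ_N$, let $s_A(H,x)$ be the number of simplices whose $k$ forms all take values in $A$ at $x$.

\begin{lemma}\label{lem:example}
Let $N$ be prime and $A\subseteq\ZZ_N$. Fix $\alpha>0$ and $0\le\beta\le1$. There is $\nu\ge0$ such that, for every fixed $t$ and $H\subseteq\cL_t$,
\[
\tau(H,\nu)=\alpha^{s(H)}\,\EE\bigl[\beta^{s_A(H,x)}\bigr]+o(1),\qquad
\tau(H,\nu1_A)=(\alpha\beta)^{s(H)}\tau(H,1_A)+o(1),
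\]
where $0^0=1$.
\end{lemma}

\begin{proof}
We may assume $\beta>0$, as the case $\beta=0$ follows by letting $\beta\to0$ slowly. Put $c_j=(-1)^j\binom{k-1}{j-1}$ for $j\in[k]$. Choose, independently and uniformly at random, a polynomial $P$ over $\ZZ_N$ of degree at most $k-2$, a vector $\xi\in\ZZ_N^k$ with $\sum_j\xi_j=\sum_jj\xi_j=0$, and a vector $\zeta\in\ZZ_N^k$ with $\sum_j\zeta_j=0$. Let $Q_j(y)=c_jP(y)+\xi_jy+\zeta_j$, so that $\sum_jQ_j(a+jd)=0$ for all $a,d$. For a sign $\sigma$, define
\[
\phi_\sigma(y)=\sigma\cos(2\pi Q_1(y)/N)+\sum_{j=2}^k\cos(2\pi Q_j(y)/N).
\]
Let $y_1,\dots,y_m$ be distinct. The expected value of $\prod_l\phi_\sigma(y_l)$ is $2^{-m}\sum\sigma^{|\chi^{-1}(1)|}$, summed over the maps $\chi\colon[m]\to[k]$ and signs $\e_l$ for which $\sum_l\e_lQ_{\chi(l)}(y_l)$ vanishes for all $P,\xi,\zeta$. This vanishing means that
\begin{gather}
\sum_l\e_lc_{\chi(l)}y_l^e=0\qquad\text{for } 0\le e\le k-2,\label{eq:r1}\\
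\sum_{l\in\chi^{-1}(j)}\e_l\ \text{ is constant in $j$},\qquad \sum_{l\in\chi^{-1}(j)}\e_ly_l\ \text{ is affine in $j$}.\label{eq:r2}
\end{gather}
We evaluate the expected value in three cases, for large $N$.

\emph{If $1\le m<k$, it is zero.} Indeed, \eqref{eq:r1} contradicts the invertibility of Vandermonde matrices.

\emph{If $m=k$ and $y_l=a+ld$, it is $2^{2-k}\sigma$.} By \eqref{eq:r1}, the vector $(\e_lc_{\chi(l)})_l$ is proportional to $(c_l)_l$, modulo $N$ and hence over $\mathbb{Q}$. Comparing the smallest and largest absolute values shows that the ratio is $\pm1$. So $\chi(l)\in\{l,k+1-l\}$. If the constant in \eqref{eq:r2} were zero, each nonempty fibre of $\chi$ would be a pair with opposite signs. Then $k/2\ge2$ fibres would be empty, so the affine function in \eqref{eq:r2} would vanish, contradicting $y_1\ne y_k$. Thus $\chi$ is a bijection and all signs agree. By \eqref{eq:r2}, $\chi$ is the identity or the reversal. All four resulting terms do occur.

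\emph{If $m=k$ and $y_l=L_l(x)$ for distinct forms $L_l\in\cL_t$ that are not a simplex, it is zero for all but an $O(1/N)$ fraction of $x$.} By the Schwartz--Zippel lemma, it suffices to show that \eqref{eq:r1} cannot hold identically in $x$ over $\mathbb{Q}$. Suppose it does, and identify each form with its coefficient vector. Then $\sum_l\e_lc_{\chi(l)}\Pi(L_l)=0$ for every polynomial $\Pi$ of degree at most $k-2$. If the $L_l$ were not collinear, some product of $k-2$ affine functions would vanish at all of them but one, which is impossible. So they lie on a line. The coefficient of each variable is affine along this line, so a variable that occurs in one form occurs in at least $k-1$ of them. Two copies of $x_i$ never occur in the same form, and $2(k-1)>k$. Hence only one copy of each $x_i$ occurs, and the forms are a simplex after all.

Now let $n=\lfloor\log\log N\rfloor$. Choose signs $\sigma,\sigma'$ and reals $p,q\ge0$ with $2^{2-k}\sigma np^k=\log\alpha$ and $2^{2-k}\sigma'nq^k=\log\beta$. Using independent copies $\phi_i$ of $\phi_\sigma$ and $\phi_i'$ of $\phi_{\sigma'}$, set
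\[
\nu(y)=\prod_{i=1}^n\bigl(1+p\,\phi_i(y)\bigr)\bigl(1+q\,1_A(y)\phi'_i(y)\bigr).
\]
Since $p,q=O(n^{-1/k})$, we have $0\le\nu\le4^n=N^{o(1)}$ for large $N$. By the three cases above, for all but an $O_H(1/N)$ fraction of $x$, the expected value of $\prod_{L\in H}\nu(L(x))$ is
\[
\Bigl(1+\frac{s(H)\log\alpha}{n}+O_H(n^{-1-1/k})\Bigr)^n\Bigl(1+\frac{s_A(H,x)\log\beta}{n}+O_H(n^{-1-1/k})\Bigr)^n.
\]
This equals $\alpha^{s(H)}\beta^{s_A(H,x)}+o(1)$, and the exceptional $x$ contribute $N^{-1+o(1)}$. So both asserted formulas hold in expectation.

To compute second moments, apply the same calculation to two copies of $H$ on disjoint sets of variables in $\cL_{2t}$. Any two forms of a simplex share a variable, so no new simplices appear. The variances are therefore $o(1)$. Chebyshev's inequality and a diagonal argument over the countably many $H$ give the required $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
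We take $\nu$ from Lemma~\ref{lem:example} and $f=\nu1_A$. Subsets of $\cO_1$ contain no simplex, so $\norm{\nu-1}_{U^{k-1}}=o(1)$. The lemma also gives $\EE[f]=|A|/N+o(1)$ and
\[
\Lambda_k(f)=\alpha\beta\Lambda_k(1_A)+o(1),\qquad
\Lambda_k(\nu)=\alpha\bigl(1-(1-\beta)\Lambda_k(1_A)\bigr)+o(1),
\]
as well as $\tau(H,\nu)\le\alpha^{s(H)}+o(1)$ for every $H$.

(a) Take $\beta=1$. For $j<k$, both $\tau(\cO_j,\nu)$ and $\Lambda_j(\nu)$ tend to $1$. For $j=k$, they tend to $\alpha^{2^k}$ and $\alpha$.

(b) Take $\alpha=1$. Let $g$ attain $c_N(k,\delta)$, and put each $y$ in $A$ independently with probability $g(y)$. By Chebyshev's inequality, some outcome has $|A|/N\ge\delta-o(1)$ and $\Lambda_k(1_A)=c_N(k,\delta)+o(1)$. Multiplying $\nu$ and $f$ by $1+o(1)$ ensures that $\EE[f]\ge\delta$.

(c) Choose $\delta>0$ so small that $\alpha=(1-\delta^k)^{-1}$ is at most $e^\e$, and take $\beta=0$. Let $A$ be a typical random set of density $\delta$, so that $\Lambda_k(1_A)=\delta^k+o(1)$. Then $\Lambda_k(\nu)=1+o(1)$, $\EE[f]=\delta+o(1)$, and $\Lambda_k(f)=o(1)$. The simplices of $H$ form a subset of $[t]^k$ whose projections to the coordinate hyperplanes have size at most $|H|$. By the Loomis--Whitney inequality, $s(H)\le|H|^{k/(k-1)}$. So \eqref{eq:ubc} holds with $B(m)=\e m^{k/(k-1)}$.
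\end{proof}

In the last example $\tau(\cO_k,\nu)\le e^{2^k\e}+o(1)$, and \eqref{eq:oct} holds for $j<k$. So the factor $1+o(1)$ in \eqref{eq:oct} cannot be replaced by any constant greater than $1$.

\end{document}
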